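\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dt}{\operatorname{det}}
\newcommand{\rk}{\mathbf{R}}
\newcommand{\brk}{\underline{\mathbf{R}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[The border rank of $\det_4$ by hand]{A Proof by Hand that the $4\times4$ Determinant Tensor has Border Rank Twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short computer-free proof of the theorem of Han--Ju--Kim that the $4\times4$ determinant tensor has border rank $12$ over every subfield of $\CC$. In place of border apolarity and an enumeration of Borel-fixed subspaces, the proof uses two $4\times 4$ minors obtained from the inverse of a Koszul flattening.
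\end{abstract}

\maketitle

\section{Introduction}

The \emph{tensor rank} $\rk(T)$ of $T\in V_1\otimes\cdots\otimes V_n$ is the least number of rank one tensors $a_1\otimes\cdots\otimes a_n$ that add up to $T$. The \emph{border rank} $\brk(T)$ is the least $r$ for which $T$ lies in the closure of the set of tensors of rank at most $r$. This paper concerns the tensor
\[
\dt_4=\sum_{\sigma\in\mathfrak S_4}\sgn(\sigma)\,
v_{\sigma(1)}\otimes v_{\sigma(2)}\otimes v_{\sigma(3)}\otimes v_{\sigma(4)}\in V^{\otimes4},
\]
where $v_1,\dots,v_4$ is the standard basis of $V=\CC^4$.

We first recall the earlier work. Kim--Ju--Kim \cite{KJK} wrote $\dt_4$ as a sum of $12$ rank one tensors. Han--Ju--Kim \cite{RKF} proved $\rk(\dt_4)=12$ and $\brk(\dt_4)\ge11$ with the Koszul flattenings of Landsberg--Ottaviani \cite{LO}, in the recursive form due to Hauenstein--Oeding--Ottaviani--Sommese \cite{HOOS}. In \cite{HJK} they excluded border rank $11$ by the fixed ideal theorem of Buczy\'nska--Buczy\'nski \cite{BB} and the algorithm of Conner--Harper--Landsberg \cite{CHL}. That proof, the only one we know of, uses a computer to list $322$ parametrized families of Borel-fixed subspaces and to run rank tests on them.

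Here we return to the Koszul flattening. It is a $96\times96$ matrix that is invertible at $\dt_4$ and has rank at most $9$ at a rank one tensor. A sum of eleven terms therefore has an excess of only $11\cdot9-96=3$, and this forces certain $4\times4$ minors built from the inverse matrix to vanish. Two such minors show that a Borel-fixed limit of spans of eleven rank one tensors, if it contains $\dt_4$, is spanned by $\dt_4$ and tangent vectors to the Segre variety at one point. A dimension count rules this out. We thus obtain a new proof of the following result.

\begin{thm}[Han--Ju--Kim \cite{HJK}]\label{ThmMain}
Over every subfield of $\CC$, we have $\brk(\dt_4)=12$.
\end{thm}

Three ingredients are borrowed. The flattening and its invertibility come from \cite{RKF}. The passage to a Borel-fixed limit is the idea of the normal form lemma of Landsberg--Micha{\l}ek \cite{LM}. Turning a small excess into a rank condition on an inverse matrix is the idea behind Strassen's commutator bound \cite{Str}. What we add is the criterion of Proposition \ref{PropCriterion} and its application. Apart from Borel's fixed point theorem and elementary facts on highest weights, everything we use is proved below.

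Section \ref{Sect:Prelim} sets up the limit and the flattening, and proves the criterion. Section \ref{Sect:Proof} evaluates the two minors, completes the proof, and ends with a question.

\section{Preliminaries}\label{Sect:Prelim}

We work over $\CC$ unless another field is named. Our notation is as follows:
\begin{itemize}
\item $x_1,\dots,x_4$ : the basis of $V^*$ dual to $v_1,\dots,v_4$;
\item $v_{ij}=v_i\otimes v_j$, $v_{ijk}=v_i\otimes v_j\otimes v_k$, and so on;
\item $\Lambda^4V$ is identified with $\CC$ by $v_1\wedge v_2\wedge v_3\wedge v_4=1$;
\item $[a,b]_k=x_1(a)x_k(b)-x_k(a)x_1(b)$ for $a,b\in V$ and $k\in\{2,3,4\}$;
\item $\BB\subset\operatorname{GL}(V)$ : the upper triangular group, acting on all tensor factors at once;
\item $L_i$ : the weight of $v_i$, and $(\mu_1,\dots,\mu_4)=\sum\mu_iL_i$;
\item $X_{ij}$ : the matrix unit $v_j\mapsto v_i$, acting on tensors by the Leibniz rule.
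\end{itemize}
A $\BB$-fixed subspace is spanned by weight vectors and is preserved by $X_{ij}$ for $i<j$.

\subsection{Limit Planes}

\begin{dfn}[Limit plane]
A \emph{limit plane} is a point $F$ of the Grassmannian $G(11,V^{\otimes4})$ that contains $\dt_4$ and is a limit of subspaces spanned by $11$ independent rank one tensors. For $1\le j\le 4$, we let $E_j\subset V^{\otimes3}$ be the image of the map $F\otimes V^*\to V^{\otimes3}$ that contracts the $j$-th factor.
\end{dfn}

Contracting $\dt_4$ gives $\Lambda^3V$, and the rank of a linear map cannot increase in a limit. Hence
\begin{equation}\label{eqE}
\Lambda^3V\subset E_j\qquad\text{and}\qquad\dim E_j\le11 .
\end{equation}
If $F$ is $\BB$-fixed, then so is each $E_j$.

\begin{lem}[cf.\ \cite{LM}]\label{LemFixed}
If $\brk(\dt_4)\le11$, then there is a $\BB$-fixed limit plane.
\end{lem}

\begin{proof}
Every tensor of rank at most $11$ lies in the span of $11$ independent rank one tensors, so a limit plane exists by compactness of the Grassmannian. These spans form a constructible set, whose Euclidean and Zariski closures agree. The limit planes thus form a nonempty projective algebraic set. It is preserved by $\BB$, because the line $\CC\dt_4$ is. Borel's theorem \cite[Theorem 10.4]{Borel} says that a connected solvable group acting on such a set has a fixed point.
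\end{proof}

\subsection{Koszul Flattening}

The space $H=V\otimes\Lambda^2V\otimes V^*$ has dimension $96$ and carries the bilinear form
\[
\langle u\otimes p\otimes\eta,\ w\otimes q\otimes\xi\rangle=\xi(u)\,\eta(w)\;p\wedge q .
\]
For $a,c,u\in V$, put
\[
\gamma(a,c;u)=u\otimes(a\wedge c)+a\otimes(c\wedge u)+c\otimes(a\wedge u).
\]
Observe that $\gamma(a,c;a)=0$, and that the sum of the last two terms is symmetric in $a,c$. Define a linear map $K:V^{\otimes4}\to\operatorname{End}(H)$ by
\begin{equation}\label{eqK}
K(a\otimes b\otimes c\otimes d)\,\theta
=\sum_{k,l=1}^4\big\langle\theta,\ \gamma(b,d;v_l)\otimes x_k\big\rangle\ \gamma(a,c;v_k)\otimes x_l .
\end{equation}
This is the flattening of \cite{RKF}, in coordinates that make $K(\dt_4)$ a scalar. For a linear map $Z:\CC^n\to H$, define $Z^*:H\to\CC^n$ by $(Z^*\theta)\cdot\beta=\langle\theta,Z\beta\rangle$, where the dot is the standard bilinear product.

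\begin{lem}\label{LemK}
\begin{itemize}
\item[(i)] $K(\dt_4)=-4\Id_H$.
\item[(ii)] Let $T=a\otimes b\otimes c\otimes d\ne0$. Then $K(T)=YZ^*$ for linear maps $Y,Z:\CC^9\to H$ with the following property. For $u,w\in V$ and $\xi,\eta\in V^*$ with $\xi(a)=\eta(b)=0$, there are vectors $\alpha=\alpha(u,\eta)$ and $\beta=\beta(w,\xi)$ such that
\[
Y\alpha=\gamma(a,c;u)\otimes\eta,\qquad Z\beta=\gamma(b,d;w)\otimes\xi,\qquad\alpha\cdot\beta=\xi(u)\eta(w).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) As $\dt_4$ is skew-symmetric, only the first term of each $\gamma$ contributes. So $K(\dt_4)$ sends $u\otimes p\otimes\eta$ to $u\otimes p'\otimes\eta$, where
\[
p'=\sum_{\sigma\in\mathfrak S_4}\sgn(\sigma)\,(p\wedge v_{\sigma(2)}\wedge v_{\sigma(4)})\ v_{\sigma(1)}\wedge v_{\sigma(3)} .
\]
For $p=v_i\wedge v_j$ with $i\ne j$, four terms are nonzero, and each equals $-p$.

(ii) Choose bases $a,u_1,u_2,u_3$ and $b,w_1,w_2,w_3$ of $V$, with dual bases $\xi_0,\dots,\xi_3$ and $\eta_0,\dots,\eta_3$. The tensor $\sum v_k\otimes x_k$ does not depend on the basis, so in \eqref{eqK} we may use the first basis for $k$ and the second for $l$. Since $\gamma(a,c;a)=\gamma(b,d;b)=0$, we get $K(T)=YZ^*$, where $Y$ and $Z$ have the columns
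\[
\gamma(a,c;u_k)\otimes\eta_l\qquad\text{and}\qquad\gamma(b,d;w_l)\otimes\xi_k\qquad(1\le k,l\le3),
\]
respectively. Take $\alpha_{kl}=\xi_k(u)\eta(w_l)$ and $\beta_{kl}=\xi(u_k)\eta_l(w)$. The three identities follow from $\xi=\sum_{k=1}^3\xi(u_k)\xi_k$ and $\eta=\sum_{l=1}^3\eta(w_l)\eta_l$.
\end{proof}

\subsection{Border Rank Criterion}

For $u,w\in V$ and $k,l\in\{2,3,4\}$, define vectors $y(e;u,l)$ and $z(e';w,k)$ of $H$, linear in $e,e'\in V^{\otimes3}$, by
\begin{align*}
y(a\otimes b\otimes c;u,l)&=\gamma(a,c;u)\otimes[b,\cdot\,]_l,\\
z(a\otimes b\otimes d;w,k)&=\gamma(b,d;w)\otimes[a,\cdot\,]_k .
\end{align*}

\begin{pro}\label{PropCriterion}
Let $F$ be a limit plane. Take four vectors of the form $y(e;u,l)$ with $e\in E_4$, and four of the form $z(e';w,k)$ with $e'\in E_3$. Suppose that $x_1(u)=x_k(u)=0$ for every $u$ and every $k$ that occur. Then the $4\times4$ matrix of pairings $\langle y,z\rangle$ is singular.
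\end{pro}

\begin{proof}
First let $T=\sum_{n=1}^{11}a_n\otimes b_n\otimes c_n\otimes d_n$ be a sum of nonzero terms with $K(T)$ invertible. Placing the maps of Lemma \ref{LemK}(ii) side by side gives $K(T)=YZ^*$ with $Y,Z:\CC^{99}\to H$. The matrix $P=Z^*K(T)^{-1}Y$ is idempotent with trace $96$, so $P-\Id$ has rank $3$.

Suppose that $e=\sum\lambda_n\,a_n\otimes b_n\otimes c_n$ and $e'=\sum\lambda'_n\,a_n\otimes b_n\otimes d_n$. The same lemma gives $y(e;u,l)=Y\alpha$ and $z(e';w,k)=Z\beta$, where $\alpha$ depends only on $(\lambda,u,l)$, $\beta$ depends only on $(\lambda',w,k)$, and
\[
\alpha\cdot\beta=\sum_n\lambda_n\lambda'_n\,[a_n,u]_k\,[b_n,w]_l=0
\]
by the hypothesis on $u$ and $k$. Therefore
\[
\langle K(T)^{-1}y,z\rangle=(P\alpha)\cdot\beta=((P-\Id)\alpha)\cdot\beta,
\]
and any matrix of such numbers has rank at most $3$.

Now write $F=\lim F_\nu$, with $F_\nu$ spanned by $11$ independent rank one tensors, and choose $T_\nu\in F_\nu$ tending to $\dt_4$. After a small perturbation, $T_\nu$ involves all $11$ tensors with nonzero coefficients. The given elements of $E_4$ and $E_3$ are limits of sums of contractions of elements of $F_\nu$, and these sums have the form just considered, with $T=T_\nu$. By Lemma \ref{LemK}(i), $K(T_\nu)$ is eventually invertible and $K(T_\nu)^{-1}\to-\frac14\Id$. The claim follows by passing to the limit.
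\end{proof}

The entries of this matrix are easy to compute. Let $e=a\otimes b\otimes c$ and $e'=a'\otimes b'\otimes d$, and put $\xi=[a',\cdot\,]_k$ and $\eta=[b,\cdot\,]_l$. Since $\xi(u)=0$, the pairing of $y(e;u,l)$ with $z(e';w,k)$ is
\begin{equation}\label{eqPair}
\big(\xi(a)c+\xi(c)a\big)\wedge u\wedge\Big(\eta(w)\,b'\wedge d+\big(\eta(b')d+\eta(d)b'\big)\wedge w\Big).
\end{equation}

\section{Proof of Theorem \ref{ThmMain} and a question}\label{Sect:Proof}

Assume that $\brk(\dt_4)\le11$, and let $F$ be a $\BB$-fixed limit plane. We exclude two kinds of weight vectors from $F$ in Sections \ref{Sub22} and \ref{Sub211}, and reach a contradiction in Section \ref{SubCount}.

Permuting the four tensor factors turns $F$ into another $\BB$-fixed limit plane. Hence every relation that we derive among the coefficients of an element of $F$ remains true when the factors are relabeled.

\subsection{The Weight $(2,2,0,0)$}\label{Sub22}

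\begin{lem}\label{Lem22}
If $f\in F$ has weight $(2,2,0,0)$, then $f=0$.
\end{lem}

\begin{proof}
Let $s_{ij}=s_{ji}$ be the coefficient in $f$ of the monomial with $v_2$ in factors $i$ and $j$. Let $\tau_k$ be the sum of the three coefficients $s_{ij}$ with $k\notin\{i,j\}$. Contraction with $x_1$ gives
\begin{align*}
e&=s_{12}v_{221}+s_{13}v_{212}+s_{23}v_{122}\in E_4,\\
e'&=s_{12}v_{221}+s_{14}v_{212}+s_{24}v_{122}\in E_3 .
\end{align*}
Write $X=X_{12}$. We apply Proposition \ref{PropCriterion} to $y(g;v_i,2)$ and $z(g';v_j,2)$, where $g\in\{e,Xe\}$, $g'\in\{e',Xe'\}$ and $i,j\in\{3,4\}$. By \eqref{eqPair}, their pairing is
\[
(v_1\wedge v_2\wedge v_i\wedge v_j)\,\pi(g,g'),\qquad\text{where}\quad
\pi(g,g')=\big(g+g^{(13)}\,\big|\,g'+g'^{(23)}\big).
\]
Here superscripts indicate transpositions of factors, and
\[
(a\otimes b\otimes c\,|\,a'\otimes b'\otimes d)=[a,a']_2\,[b,b']_2\,[c,d]_2 .
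\]
The form $\pi$ is invariant under the group $\operatorname{SL}_2$ acting on $v_1,v_2$. Thus $\pi(e,e')=0$ by weights, and $\pi(e,Xe')=-\pi(Xe,e')$. So the $4\times4$ matrix has determinant $\pi(Xe,e')^4$, which must vanish. We have
\begin{align*}
Xe+(Xe)^{(13)}&=(\tau_4+s_{13})(v_{211}+v_{112})+2(\tau_4-s_{13})v_{121},\\
e'+e'^{(23)}&=2s_{24}v_{122}+(\tau_3-s_{24})(v_{221}+v_{212}),
\end{align*}
and therefore
\begin{equation}\label{eqQuadric}
0=-\pi(Xe,e')=3\tau_3\tau_4-\tau_3s_{13}-\tau_4s_{24}+3s_{13}s_{24}.
\end{equation}
Exchanging the labels $1,3$ and subtracting gives $(\tau_3-\tau_1)(3\tau_4-s_{13})=0$. Hence, for $\{i,j,k,l\}=\{1,2,3,4\}$,
\begin{equation}\label{eqTau}
\tau_i\ne\tau_j\quad\Longrightarrow\quad s_{ij}=3\tau_k=3\tau_l .
\end{equation}

Suppose that the $\tau_i$ are not all equal, say $\tau_1\ne\tau_2$. Then $\tau_3=\tau_4=:\tau$, and we may assume $\tau_1\ne\tau$. Now \eqref{eqTau} gives $\tau_2=\tau$ and $s_{12}=s_{13}=s_{14}=3\tau$, whence $s_{23}=s_{24}=s_{34}=-5\tau$. Equation \eqref{eqQuadric} becomes $-40\tau^2=0$, so $f=0$.

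Suppose that all $\tau_i$ equal $\tau$. Then $2(s_{24}-s_{13})=\tau_1+\tau_3-\tau_2-\tau_4=0$. By \eqref{eqQuadric} and relabeling, $s_{12},s_{13},s_{23}$ are roots of $3s^2-2\tau s+3\tau^2$, and their sum is $\tau$. Either they are all equal, or two of them are distinct roots and add up to $2\tau/3$. In both cases $\tau/3$ is a root, which forces $\tau=0$. Then every $s_{ij}$ is a root of $3s^2$, so $f=0$.
\end{proof}

\subsection{The Weight $(2,1,1,0)$}\label{Sub211}

\begin{lem}\label{Lem211}
If $f\in F$ has weight $(2,1,1,0)$ and $X_{23}f=0$, then $f=0$.
\end{lem}

\begin{proof}
Let $\omega_{ij}$ be the coefficient in $f$ of the monomial with $v_2$ in factor $i$ and $v_3$ in factor $j$. The hypothesis says that $\omega_{ij}=-\omega_{ji}$. For $i\ne k$, put $h_i^k=\sum_{j\ne i,k}\omega_{ij}$. The three entries of each vector $h^k=(h_i^k)_{i\ne k}$ add up to zero.

Contraction of the third factor with $x_1$ shows that $E_3$ contains
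\[
e'=\omega_{24}(v_{123}-v_{132})+\omega_{12}(v_{231}-v_{321})+\omega_{14}(v_{213}-v_{312}).
\]
For $t\in\CC^3$, put $e_m=t_1v_{m11}+t_2v_{1m1}+t_3v_{11m}$. We have $e_2,e_3\in E_4$ for each of the following choices of $t$.
\begin{itemize}
\item $t_i=\omega_{i4}$, so that $t_1+t_3=-h_4^2$. Contracting the fourth factor of $f$ with $x_3$ and with $x_2$ gives $e_2$ and $-e_3$.
\item $t_i=h_i^4$, so that $t_1+t_3=-h_2^4$. Contracting the fourth factor with $x_1$, and then applying $X_{13}$ or $X_{12}$, gives $e_2$ or $-e_3$.
\end{itemize}

We apply Proposition \ref{PropCriterion} to $y(e_m;v_4,l)$ and $z(e';v_j,k)$, where $(m,l)$ and $(k,j)$ run through $(2,3),(2,4),(3,2),(3,4)$. The weights of these two vectors add up to $(1,1,1,1)+(L_m-L_l)-(L_k-L_j)$. The pairing vanishes unless this sum is $(1,1,1,1)$, so the matrix is diagonal. Exchanging $v_2$ and $v_3$ negates both $e'$ and the volume form, so the last two diagonal entries repeat the first two.

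It remains to evaluate \eqref{eqPair} for $m=k=2$ and $j=l\in\{3,4\}$. The term $t_2v_{121}$ has $\eta=0$. The other two terms of $e_2$ have $\eta=x_l$ and $\{a,c\}=\{v_1,v_2\}$. For $a'=v_1,v_2,v_3$ we have $\xi=x_2,-x_1,0$, respectively. With $\delta=x_l(v_3)$, the entry is thus $t_1+t_3$ times
\begin{multline*}
2\omega_{24}\,v_1\wedge v_4\wedge v_2\wedge v_3-\big((\delta-1)\omega_{12}+(\delta+1)\omega_{14}\big)\,v_2\wedge v_4\wedge v_1\wedge v_3\\
=2\omega_{24}+(\delta-1)\omega_{12}+(\delta+1)\omega_{14}.
\end{multline*}
This equals $-2h_4^3$ for $l=3$, and $h_2^3-h_4^3$ for $l=4$. Since the matrix is singular for both choices of $t$, we obtain
\[
h_4^2\,h_4^3\,(h_2^3-h_4^3)=0\qquad\text{and}\qquad h_2^4\,h_4^3\,(h_2^3-h_4^3)=0 .
\]
Exchange the labels $2,4$ in the first equation and add the second. The result is $h_2^4(h_2^3-h_4^3)^2=0$. Hence, for $\{i,j,k,l\}=\{1,2,3,4\}$,
\begin{equation}\label{eqH1}
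h_i^l\ne0\quad\Longrightarrow\quad h_i^k=h_l^k .
\end{equation}
Three equal numbers with sum zero vanish, so it follows that
\begin{equation}\label{eqH2}
h_i^l\ne0\ \text{ and }\ h_j^l\ne0\quad\Longrightarrow\quad h^k=0 .
\end{equation}

We claim that at most one of the vectors $h^k$ is nonzero. Suppose that $h^4\ne0$. It has two nonzero entries, say $h_1^4$ and $h_2^4$. Then $h^3=0$ by \eqref{eqH2}, and $h_2^1=h_4^1$ by \eqref{eqH1}. So the entries of $h^1$ are $s,s,-2s$ for some $s$. If $s\ne0$, then \eqref{eqH2} gives $h^4=0$, which is false. Hence $h^1=0$, and likewise $h^2=0$. This proves the claim.

We may therefore assume $h^1=h^2=h^3=0$. With $\rho_i=\sum_{j\ne i}\omega_{ij}$, this says that $\omega_{ik}=\rho_i$ for $k\le3$ and $i\ne k$. Skew-symmetry gives
\[
\rho_1+\rho_2=\rho_1+\rho_3=\rho_2+\rho_3=\rho_1+\rho_2+\rho_3+\rho_4=0 .
\]
So all $\rho_i$ vanish, and $f=0$.
\end{proof}

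\subsection{Dimension Count}\label{SubCount}

Write $F=\CC\dt_4\oplus F'$, where $F'$ is the kernel of the wedge product $F\to\Lambda^4V$. Then $F'$ is $\BB$-fixed of dimension $10$.

Suppose that $F'$ has a weight $\mu$ with $\mu_1\le2$. Take the lexicographically largest such $\mu$, and a nonzero $f\in F'$ of this weight. Then $X_{23}f=X_{34}f=0$, so $\mu_2\ge\mu_3\ge\mu_4$. Lemmas \ref{Lem22} and \ref{Lem211} exclude $\mu_1=2$. Thus $\mu_1\le1$, and maximality gives $X_{12}f=0$ as well. So $f$ is a highest weight vector, necessarily of weight $(1,1,1,1)$. It is then a multiple of $\dt_4$, contrary to $f\in F'$.

Every weight of $F'$ therefore has $\mu_1\ge3$. In other words,
\[
F'\subset\CC v_{1111}\oplus W_1\oplus W_2\oplus W_3\oplus W_4,
\]
where $W_j$ is spanned by the three monomials with $v_2$, $v_3$ or $v_4$ in factor $j$ and $v_1$ elsewhere. Contraction of the $j$-th factor with $x_1$ maps $F'$ to $E_j$ with kernel $F'\cap W_j$. Every monomial in the image contains $v_1$ at least twice, so the image meets $\Lambda^3V$ trivially. By \eqref{eqE}, the image has dimension at most $11-4=7$. Hence $\dim(F'\cap W_j)\ge3$, that is, $W_j\subset F'$. This holds for all four $j$, so $\dim F'\ge12$, a contradiction. We conclude that $\brk(\dt_4)\ge12$ over $\CC$.

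\subsection{Upper Bound and Subfields}

For completeness we verify the formula of \cite{KJK}, with its factors reordered. Put $p_{ij}=v_{ii}-v_{jj}$ and $q_{ij}=v_{ij}-v_{ji}$, so that $p_{ij}\pm q_{ij}=(v_i\mp v_j)\otimes(v_i\pm v_j)$. Summing over the six permutations $ijkl$ of $1234$ with $i<j$ and $k<l$, we have
\[
\dt_4=\frac12\sum\sgn(ijkl)\big((p_{ij}+q_{ij})\otimes(p_{kl}+q_{kl})+(p_{ij}-q_{ij})\otimes(p_{kl}-q_{kl})\big).
\]
Indeed, the right side is $\sum\sgn(ijkl)(q_{ij}\otimes q_{kl}+p_{ij}\otimes p_{kl})$. The terms in $q$ are the Laplace expansion of $\dt_4$. The terms in $p$ cancel, since $v_{iikk}$ has coefficient $\sgn(ijkl)+\sgn(ilkj)=0$.

Thus $\dt_4$ is a sum of $12$ rank one tensors over $\mathbb Q$. Its border rank over a subfield of $\CC$ is at most its rank over $\mathbb Q$ and at least its border rank over $\CC$. This proves Theorem \ref{ThmMain}.\qed

\subsection{Final remarks}

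For the next determinant tensor, \cite{RKF} and \cite{JCK} give
\[
27\le\brk(\dt_5)\le\rk(\dt_5)\le42 .
\]
The lower bound comes from an invertible flattening of size $2500$, in which a rank one tensor has rank $96$. The excess for $27$ terms is $27\cdot96-2500=92$, which is again less than the contribution of a single term.

\begin{question}
Does an analogue of Proposition \ref{PropCriterion} show that $\brk(\dt_5)\ge28$?
\end{question}

\end{document}
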